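# Dynamical solution of the backgammon model at finite size and variable temperature

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that at low temperature the energy of the backgammon model obeys a closed first-order equation, whatever the thermal history. For $N$ particles kept below the temperature $1/b$ during a time $t$, the error is of order $\sqrt{\ln(Nt)/N}+b^5e^{-b}$, and the second term is optimal up to powers of $b$. At constant temperature the equation is the one found formally by Godrèche and Luck for the infinite system. We deduce that the hysteresis loop at cooling-heating rate $\alpha\to0$ has area $2\ln2/\ln^3(1/\alpha)$ to leading order. We also show that, at every size and temperature, a colder history gives a lower energy.

---

The slow relaxation of a glass is often described by a single variable, a fictive temperature, which is supposed to carry all the memory of the past. For a microscopic model it is seldom known whether this reduction is legitimate, or what error it entails. The backgammon (BG) model of Ritort [1], whose barriers are purely entropic, is a natural place to ask the question. Franz and Ritort [2] (hereafter FR) closed the equation for its energy with an adiabatic hypothesis, and found good agreement with simulated quenches and thermal cycles.

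The purpose of this note is to replace that hypothesis by a proof, valid for the finite system under any low-temperature history.

The model has $N$ particles in $N$ boxes, with occupation numbers $n_r$ and energy per box $U=-\frac1N\sum_r\delta_{n_r,0}$. We work with the fraction of occupied boxes, $\rho=1+U$, and in continuous time. Each particle attempts at unit rate to jump to a uniformly chosen box. A jump that raises the energy is accepted with probability $q(t)=e^{-\beta(t)}$, and all other jumps are accepted. The protocol $q(t)$ need not be slow or continuous, and it may depend on the past of the trajectory.

At equilibrium and for $N\to\infty$, the fraction of boxes holding $n\ge1$ particles is $P_n=e^{-\zeta}\zeta^{n-1}/n!$, where $e^\beta=1+(\zeta-1)e^\zeta$. FR keep this form out of equilibrium and obtain

$$\dot\rho=q(1-\rho)(1-e^{-\zeta})-\rho e^{-\zeta},\qquad \rho=\frac{1-e^{-\zeta}}{\zeta}.\tag{1}$$

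Equation (1) overlooks that a newly occupied box may be emptied again before it has filled up. Our starting point is to count each box with a weight that discounts this possibility. The weighted count stays exponentially close to $\rho$, and the fast degrees of freedom enter its evolution only through a restoring force. Define

$$I(\lambda)=\int_0^1\frac{e^{\lambda u}-1}{u}\,du,\qquad p(\lambda)=\frac{e^\lambda-1}{\lambda I(\lambda)}.\tag{2}$$

The closed equation, for a variable $R=1/\lambda$ approximating $\rho$, is

$$\dot R=p\left[q(1-R)-\frac{R}{e^\lambda-1}\right],\qquad\text{that is}\qquad I(\lambda)\,\dot\lambda=1-q(t)(\lambda-1)(e^\lambda-1).\tag{3}$$

Up to exponentially small terms, this is (1) multiplied by $p=1-1/\lambda+\dots$. Solutions that start with $\lambda\ge1$ exist for all times and keep $\lambda\ge1$. Below, $C$ and $c$ denote positive universal constants. Our main result is the following.

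*Let $b\ge1$, $t_*\ge s\ge e^b$ and $0<\epsilon<1$, and suppose that $q(t)\le e^{-b}$ on $[0,t_*]$. Let $R$ solve (3) with $R(s)=\rho(s)$. Then, for every $N$ and every initial configuration, with probability at least $1-\epsilon$,*

$$\sup_{s\le t\le t_*}|\rho(t)-R(t)|\le C(\delta+\eta),\qquad \delta=\sqrt{\frac{\ln(16Nt_*/\epsilon)}{N}},\quad \eta=b^5e^{-b}.\tag{4}$$

Thus one reading of the energy predicts the whole trajectory, for times up to $e^{o(N)}$. Since $b$ is only a lower bound on $\beta$, the waiting time $s$ can be taken much shorter than the relaxation time. If the system starts in the ground state, or in equilibrium at some $\beta\ge b$, we may take $s=0$, with $t_*+e^b$ in place of $t_*$. Indeed a wait at that temperature can be put in front of the protocol.

The occupation of one box was treated as a random walk by Godrèche, Bouchaud and Mézard [3]. Franz and Ritort later derived an exact equation with memory for $N=\infty$, and remarked that the memory effects appear to be very small [4]. The closest work is that of Godrèche and Luck [5]. By a formal asymptotic analysis at $N=\infty$ and constant temperature, they obtained (3) up to exponentially small terms. The form of the equation is therefore theirs. What is new in (4) is the proof, the error bound, and the validity at finite $N$ for arbitrary protocols. General mean-field limit theorems do not give this, since they concern bounded time intervals [6] or assume an exponentially stable limit equation [7].

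We now derive (4). Both $\rho$ and $R$ lie in $[0,1]$, so we may assume that $b$ is large and $\delta$ is small. We may also assume

$$1/N\le\delta^2\le e^{-b}.\tag{5}$$

If the second inequality fails, we lower $b$ to $\ln(1/\delta^2)$, for which $\eta\le C\delta$.

For a function $\phi$ with $\phi(0)=0$, put $\nabla\phi(n)=\phi(n)-\phi(n-1)$. Write $\langle\phi\rangle=\frac1N\sum_r\phi(n_r)$, the sum running over occupied boxes. In an elementary move:

- a particle leaves a box $d$ for a box $a\ne d$, at rate $n_d/N$ if $a$ is occupied and $qn_d/N$ if $a$ is empty;
- the quantity $N\langle\phi\rangle$ changes by $J=\nabla\phi(n_a+1)-\nabla\phi(n_d)$.

We have changed the rate at which a lone particle moves to an empty box, which is harmless because then $J=0$. With $\kappa=\rho+q(1-\rho)$, summing over $a$ and $d$ gives the exact drift of $\langle\phi\rangle$:

$$D=q(1-\rho)\phi(1)+\Big\langle\Big(1-\frac nN\Big)\nabla\phi(n+1)-\Big(\kappa-\frac1N\Big)n\nabla\phi(n)\Big\rangle .\tag{6}$$

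The noise is measured by $\Gamma=\frac1N\sum(\text{rate})\,J^2$, which satisfies

$$\Gamma\le2q\,\phi(1)^2+2\big\langle[\nabla\phi(n+1)]^2+\kappa n[\nabla\phi(n)]^2\big\rangle .\tag{7}$$

We need one probabilistic estimate, a variant of the usual exponential martingale bound [8]. Let $Z=\pm\langle\phi\rangle+g$, where $\phi$ and the number $g$ may vary in time in a Lipschitz, non-anticipating way. Suppose that $|J|\le1$, and let $D$ now be the full drift of $Z$. For $0<\sigma\le1$, outside an event of probability at most $\epsilon/4$,

$$Z(t)-Z(t')\le\int_{t'}^t(D+\sigma\Gamma)\,dt''+\frac{\delta^2}{\sigma}\qquad\text{for all } t'\le t\le t_*.\tag{8}$$

To see this, set $M=Z-\int(D+\sigma\Gamma)$ and $Y(t)=M(t)-\inf_{t'\le t}M(t')$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the drift of $e^{N\sigma M}$ is not positive. The process $Y$ differs from $M$ by a reflection at zero. The reflection adds at most $1$ to $e^{N\sigma Y}$ at each jump, and jumps occur at rate at most $N$. Between jumps it adds at most $2N$ per unit time, because there $|\dot M|\le2$. Hence $e^{N\sigma Y}$ has drift at most $3N$. By optional stopping, $Y$ exceeds $\delta^2/\sigma$ before $t_*$ with probability at most $(1+3Nt_*)e^{-N\delta^2}\le\epsilon/4$. This proves (8).

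Suppose further that, along the trajectory and after a time $t_0$, we have $D+\sigma\Gamma\le-\gamma\le0$ whenever $Z\ge0$. Applying (8) from $t_0$, or from the last time at which $Z$ became non-negative, gives

$$Z(t)\le\max\{Z(t_0)-\gamma(t-t_0),\,1/N\}+\delta^2/\sigma.\tag{9}$$

We shall use (9) four times, which accounts for the probability $\epsilon$ in (4).

The weight given to a box with $n$ particles is

$$h_\lambda(n)=\frac1{I(\lambda)}\int_0^1\frac{e^{\lambda u}}{u}(1-z^n)\,du,\qquad z=1-u.\tag{10}$$

It is proportional to the mean time needed to empty the box when particles arrive at rate $1$ and each leaves at rate $1/\lambda$. We use it only for large $\lambda$. There the expansion $I=\frac{e^\lambda}{\lambda}\big(1+\lambda^{-1}+2\lambda^{-2}+O(\lambda^{-3})\big)$ gives

$$e^\lambda/\lambda\le I\le2e^\lambda/\lambda,\qquad p=1-\lambda^{-1}-\lambda^{-2}+O(\lambda^{-3}).$$

The increment $\nabla h(n)=I^{-1}\int_0^1e^{\lambda u}z^{n-1}du$ is positive and decreasing in $n$, with $\nabla h(1)=p\le1$. In particular $|J|\le1$. An integration by parts gives

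$$\lambda\nabla h(n+1)=n\nabla h(n)-1/I,\qquad n\ge1.$$

Put $\Phi=\langle h_\lambda\rangle$ and $B=\langle n\nabla h_\lambda(n)\rangle\ge0$. By (6) and (7), the drift and noise of $\Phi$ are

$$D=qp(1-\rho)-\frac{\rho}{\lambda I}-\Big(\kappa-\frac1\lambda-\frac\vartheta N\Big)B+\dot\lambda\,\langle\partial_\lambda h\rangle,\qquad \Gamma\le2q+4B,\tag{11}$$

for some $\vartheta\in[0,1]$. We shall never need the value of $B$, only its sign.

To compare $\Phi$ with $\rho$, let $S_n=1+\frac12+\dots+\frac1n$ and

$$y_\lambda(n)=\frac1I\int_0^1\frac{e^{\lambda u}-1}{u}\,z^n\,du .$$

Using $I'=pI$, one finds from (10), for $n\ge1$,

$$h=1-y(n)+\frac{S_n}{I},\qquad \partial_\lambda h=y(n+1)-(1-p)\,y(n)-\frac1I\Big(pS_n+\frac1{n+1}\Big).\tag{12}$$

Since $\langle S_n\rangle\le\langle n\rangle=1$ and $p\le h(n)\le n$, we have $p\rho\le\Phi\le\min(1,\rho+1/I)$.

The first step is to show that few boxes remain occupied. Put $\nu=b-\ln b-3$ and $\mu=\nu-5$. Take $\lambda=\nu$ constant, $Z=\Phi-\nu^{-1}-\nu^{-2}$ and $\sigma=\delta$. When $Z\ge0$ we have $\kappa\ge\rho\ge\nu^{-1}+\frac12\nu^{-2}$, and so $\kappa-1/\nu-1/N\ge4\delta$ by (5). The terms containing $B$ in $D+\delta\Gamma$ then have a non-positive sum, and

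$$D+\delta\Gamma\le3q-\frac1{\nu^2I(\nu)}\le3e^{-b}-\frac{e^{-\nu}}{2\nu}\le-7e^{-b}.$$

As $Z(0)\le1$, estimate (9) gives $\Phi\le\nu^{-1}+2\nu^{-2}$ for $t\ge e^b/2$. Since $\kappa\le\Phi/p+q$ and $1/p\le1+2/\nu$, we obtain

$$\kappa\le\nu^{-1}+5\nu^{-2}\le1/\mu\qquad\text{for } e^b/2\le t\le t_*.\tag{13}$$

The second step is to show that almost empty boxes are exponentially rare. Define

$$v(n)=\int_0^{1-1/\mu}\frac{e^{-\mu z}z^n}{(1-z)^2}\,dz\quad(n\ge1),\qquad w(n)=\int_0^{1-1/\mu}\frac{e^{-\mu z}z^n}{1-z}\,dz\quad(n\ge0),$$

and set $v(0)=0$. For $n\ge1$ we have

$$-\nabla v(n+1)=w(n)\le v(n)\le v(1)\le C/\mu^2,\qquad -\nabla v(n)\le w(n-1).$$

An integration by parts gives

$$\frac n\mu\,w(n-1)-w(n)\le e^{1-\mu}-\frac{v(n)}\mu .\tag{14}$$

We insert $\phi=v$ in (6) and (7), and use (13), (14) and $q\le e^{1-\mu}$. The terms in $1/N$ in (6) can be dropped because $w(n)\le w(n-1)$. The result is

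$$D\le2e^{1-\mu}-\frac{\langle v\rangle}\mu,\qquad \Gamma\le2v(1)\big[q+2\langle v\rangle+e^{1-\mu}\big]\le e^{1-\mu}+\frac{\langle v\rangle}{2\mu}.$$

Therefore $D+\Gamma\le-e^{1-\mu}\le-2e^{-b}$ whenever $\langle v\rangle\ge8\mu e^{1-\mu}$. We apply (9) with $\sigma=1$ and $t_0=e^b/2$. Since $\langle v\rangle\le1$ and $e^{-\mu}=e^8be^{-b}$, this gives

$$\langle v\rangle\le8\mu e^{1-\mu}+2\delta^2\le Cb^2e^{-b}\qquad\text{for } e^b\le t\le t_*.\tag{15}$$

This single bound controls $y_\lambda$ for all $\lambda\ge\mu$. We claim that for $j=0,1$ and $n\ge1$,

$$\lambda^{1+j}y_\lambda(n+j)\le C\mu^3\big[v(n)+e^{-\mu}\big].\tag{16}$$

The range $u<1/\mu$ of the integral defining $y$ contributes to the left side at most

$$\lambda^2I(\lambda/\mu)/I(\lambda)\le\lambda^3e^{-\lambda(1-1/\mu)}\le\mu^3e^{1-\mu}.$$

In the remaining range we substitute $z'=\lambda z/\mu\ge z$. Its contribution is then at most

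$$\mu^{2+j}\int e^{-\mu z'}z'^{\,1+j}\,\frac{z^{n-1}}{1-z}\,dz' .$$

Where $z'\le1-1/\mu$, we replace $z$ by $z'$ and get at most $\mu^3v(n)$. Elsewhere $z^{n-1}/(1-z)\le\mu$, and we get at most $C\mu^3e^{-\mu}$. This proves (16).

We also have $1-p\le2/\lambda$ and $\lambda^2/I\le\mu^3e^{-\mu}$. Combining these with (12), (15) and (16) yields

$$|\Phi-\rho|\le C\eta,\qquad \lambda^2|\langle\partial_\lambda h\rangle|\le C\eta,\qquad\text{for all }\lambda\ge\mu,\ \ e^b\le t\le t_*.\tag{17}$$

In the last step we let $\lambda(t)$ solve (3). We start it from $\lambda(s)=\max\{1/\rho(s),\mu\}$, which equals $1/\rho(s)$ on the event (13). It stays above $\mu$ because $q\mu e^\mu<1$. Take $Z=\Phi-R$. Subtracting $\dot R=qp(1-R)-R/(\lambda I)$ from (11), we find

$$D=-(\rho-R)\,G-\Big[q(1-\rho)-\frac\vartheta N\Big]B+\dot\lambda\,\langle\partial_\lambda h\rangle,\qquad G=qp+\frac1{\lambda I}+B.$$

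We do not know the rate $G$, but every error term is bounded by a multiple of it. Indeed $B\le G$ and $|\dot\lambda|/\lambda^2=|\dot R|\le G$, while $q$ and $1/N$ are at most $\eta$. With (17) this gives

$$|D+ZG|\le C\eta\,G,\qquad \Gamma\le4G.$$

Hence $\pm D+\delta\Gamma\le0$ whenever $\pm Z\ge C\eta+4\delta$. Also $|Z(s)|\le C\eta$ by (17). We apply (9) to $\pm Z-C\eta-4\delta$, with $\sigma=\delta$ and $\gamma=0$, and find $|Z|\le C(\eta+\delta)$ on $[s,t_*]$. Together with (17), this proves (4).

The limit on the time disappears if we look at one instant only. *If $q\le e^{-b}$ at all times, then for each $t\ge s\ge e^b$, with probability at least $1-1/N$,*

$$|\rho(t)-R(t)|\le C(N^{-1/3}+\eta).\tag{18}$$

We may take $N$ and $b$ large, and replace $b$ by $\min(b,\frac12\ln N)$. Put $W=\exp(N^{1/3})$ and $s'=\max(s,t-W)$. We apply (4) with the origin of time at $s'-e^b$ and $\epsilon=1/(2N)$, so that $\delta\le CN^{-1/3}$. This compares $\rho(t)$ with the solution restarted from $\rho(s')$, and settles the case $s'=s$.

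If $s'>s$, we also use (13) at time $s$, so that both solutions have $\lambda\ge\mu$. In this range $p'=p(1-1/\lambda-p)+1/(\lambda I)>0$. The gain term $qp(1-R)$ of (3) therefore decreases with $R$. The loss term $\ell(R)=R^2/I(1/R)$ is superadditive, because $\ell(R)/R$ increases. The distance $\Delta$ between the two solutions thus obeys $\dot\Delta\le-\ell(\Delta)$. With

$$\theta(\lambda)=\int_1^\lambda I(\lambda')\,d\lambda'\le e^\lambda,$$

this reads $\frac{d}{dt}\theta(1/\Delta)\ge1$. After a time $W$ we have $\Delta\le1/\ln W=N^{-1/3}$, and (18) follows.

The factor $p$ cannot be omitted. Start from the ground state with $N\ge e^{2b}$, and hold $q=e^{-b}$ until $qt=1/(2b)$. During this time the loss terms of (1) and (3) contribute only $O(e^{-b})$. Equation (3) gives $R=qt-(qt)^2+O(b^{-3})$, whereas (1) gives $qt-\frac12(qt)^2+O(b^{-3})$. By (4), the FR equation overestimates the energy by $T^2/8+O(T^3)$, where $T=1/b$.

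On the other hand, no closed equation can do much better than (3). For $N=\infty$, the exact equations [4,5] give

$$\dot\rho=q(1-\rho)-\kappa P_1,\qquad \dot P_1\ge q(1-\rho)-2P_1.$$

Let $q_1\le e^{-2b}$ be the value of $q$ at which the equilibrium has $\rho=1/(2b)$. We compare this equilibrium state with a second system, prepared as in a Kovacs experiment. The second system starts in equilibrium with $\rho=1/(3b)$ and is heated at $q=e^{-b}$ until $\rho=1/(2b)$. This value is reached, by (4), and the heating takes a time at least $e^b/(6b)$. At its end, therefore, $P_1\ge e^{-b}/4$.

From then on both systems are held at $q_1$. The first is stationary. During the next unit of time the second has $P_1\ge e^{-b-2}/4$ and $\kappa\ge1/(3b)$, so its energy falls by at least $ce^{-b}/b$. Any prediction based only on the present energy and the future protocol must err by half this amount for one of the two. The term $\eta$ in (4) is thus optimal up to powers of $b$.

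We turn to hysteresis. FR observed numerically that the loop shrinks as the rate decreases, and that the heating branch dips below the equilibrium curve. Thermal cycles have since been analysed in related models [9]. Estimate (4) lets us compute both effects for the finite system.

Put $L=\ln(1/\alpha)$ and fix $m>1$. Starting from any configuration, lower $T$ from $m/L$ to $0$ at the rate $\alpha$, and raise it back at the same rate. Denote the cooling and heating branches by $\rho_-(T)$ and $\rho_+(T)$. *If $\alpha\to0$ and $N/L^5\to\infty$, then in probability*

$$\frac1{\rho_\pm(\xi/L)}=L+\ln(1\pm\xi)+o(1)\quad(0\le\xi<1),\qquad \int_0^{m/L}(\rho_--\rho_+)\,dT=\frac{2\ln2+o(1)}{L^3}.\tag{19}$$

*Moreover, at $T=1/L$ the heating branch lies below the equilibrium curve by $(1+o(1))\ln L/L^2$.*

To prove this we apply (4) with $b=L/m$, $s=e^b$ and $\epsilon=\alpha$, and let the constants depend on $m$. The error is $o(L^{-2})$, and the wait covers only a temperature interval $\alpha^{1-1/m}$. It therefore suffices to study (3).

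Write $\chi(\lambda)=(\lambda-1)(e^\lambda-1)$, and let $\lambda_e=\beta-\ln\beta+o(1)$ solve $q\chi(\lambda_e)=1$. We have $(\ln\chi)'\ge1$, and for large $\lambda$ we have $\chi\sim\lambda^2I$ and $\theta\sim I\sim e^\lambda/\lambda$. The cycle splits into three ranges.

In the hot range, $\beta\le L-4\ln L$, we have $q\ge\alpha L^4$ and $|\dot\lambda_e|\le\alpha L^2$. Whenever $|\lambda-\lambda_e|\ge1/L$, equation (3) drives $\lambda$ toward $\lambda_e$ at a speed at least $cq\max(\lambda,\lambda_e)^2/L$. This is much larger than $|\dot\lambda_e|$. From any initial value, $\lambda$ therefore enters the band $|\lambda-\lambda_e|\le1/L$ within a time $C/(\alpha L^4)$, that is, within a temperature interval $CL^{-4}$. It then stays in the band for the rest of that pass through the hot range. This range contributes $O(L^{-4})$ to the area.

Between the two passes through the hot range, $\lambda$ cannot fall below $L-5\ln L-o(1)$, its value on leaving that range. Also $\dot\theta=1-q\chi\le1$, so $\theta\le C/(\alpha L)$. Hence $\lambda=L+O(\ln L)$ throughout. The intermediate range $|\beta-L|\le4\ln L$ has width $O(L^{-2}\ln L)$ in $T$, and so contributes $O(L^{-4}\ln^2L)$ to the area. Outside the hot range, (3) becomes

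$$\dot\theta=1-K(t)\,\theta,\qquad K=(1+o(1))\,qL^2.\tag{20}$$

The cold range is $\xi=LT\le\xi_0=L/(L+4\ln L)$. There $q\le\alpha L^{-4}$, so $\int K\,dt\to0$. On entering it, $\alpha L\theta$ has a value $a=O(\ln L/L)$, again because $\dot\theta\le1$. Thus (20) gives $\alpha L\theta=(1+o(1))(\xi_0+a\pm\xi)$ on the two branches, or

$$\lambda=L+\ln(\xi_0+a\pm\xi)+o(1),$$

uniformly in $\xi\le\xi_0$. This is the first part of (19). The second part follows from $\int_0^1\ln\frac{1+\xi}{1-\xi}\,d\xi=2\ln2$.

Finally, on heating from $\xi_0$ to $\xi=1$, we have $\int K\,dt\to1$, while the source term in (20) adds only $o(1)$ to $\alpha L\theta$. Hence $\alpha L\theta\to2/e$ and $\lambda=L+O(1)$. The equilibrium value of $1/\rho$ at this temperature is $L-\ln L+o(1)$, which gives the stated dip.

The orientation of the loop is in fact exact at every size and every temperature, because the dynamics preserves an order. List the occupation numbers as $x_1\ge x_2\ge\dots$ and put $X_k=x_1+\dots+x_k$. Write $x\succeq x'$ if $X_k\ge X'_k$ for all $k$. This implies that $x$ has no more occupied boxes than $x'$.

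*If $x\succeq x'$ initially and $q(t)\le q'(t)\le1$ for all $t$, the two systems can be coupled so that $x\succeq x'$, and hence $U\le U'$, at all times.*

The proof adapts the majorization couplings used for load balancing [10]. It rests on the following remark. Suppose that $x\succeq x'$, that $x'$ is constant on the boxes $i,\dots,j$, and that $X_k=X'_k$ for some $i\le k<j$. On $[i-1,j]$ the sequence $X-X'$ is non-negative and concave, and it vanishes at an interior point. It therefore vanishes on that whole interval.

Number the particles box after box, and remove the particle with the same number from both systems. Let it come from the boxes $i$ and $i'$, and let $j$ and $j'$ be the last boxes with the same occupations as these. After reordering, $X_k$ drops by one for $k\ge j$, and $X'_k$ for $k\ge j'$. The order can fail only if $X_k=X'_k$ for some $j\le k<j'$. In that case the number of the particle is at most $X'_k$, so $i'\le k$. The remark then gives $i=i'$ and $j\ge j'$, a contradiction.

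Next add a particle to the box of rank $j$ in both systems. Let $i$ and $i'$ be the first boxes with the same occupations as box $j$. Now $X_k$ rises by one for $k\ge i$, and $X'_k$ for $k\ge i'$. A failure requires $X_k=X'_k$ for some $i'\le k<i$. The remark then gives $i\le i'$, again a contradiction.

We drive both systems with one clock of rate $N$. At each ring we remove a common random particle, choose a common uniform rank $j$ in the remaining configurations, and draw a common uniform number. The particle enters box $j$ if that box is occupied, or if the number is below $q$ (respectively $q'$). Otherwise it goes back. Up to a relabelling of the boxes, this is the BG dynamics.

If both systems accept, or both refuse, the order is kept. The unprimed system cannot accept alone. If the primed one accepts alone, box $j$ is empty in the unprimed one. Returning the particle then gives partial sums at least as large as placing it in box $j$, and even that would have kept the order. This completes the proof.

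It follows that no annealing schedule beats the quench to $T=0$, which gives the stochastically lowest energy at every time. Consider also linear cycles that start from equilibrium at any temperature. Align two histories at the moment of observation, and prolong the shorter one backward by a wait in equilibrium. At a given temperature, slower cooling then yields a stochastically lower energy, and the heating branch lies stochastically below the cooling branch.

In summary, the energy of the BG model is a complete slow variable at low temperature. It obeys (3) under any protocol, up to finite-size fluctuations and a memory effect of order $e^{-b}$, apart from powers of $b$. We have not evaluated the constants, so our statements are asymptotic and do not fix the accuracy at the parameters of a given simulation. Two-time functions are not treated here.

The argument uses two features of the model: the weight (10), which measures the time needed to empty a box, and the sign of the feedback of the energy on the escape rate. It would be interesting to know whether other urn models with entropy barriers share them.
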